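# A short proof of the concentration of the exit point distribution on the low energy saddle points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Gesù, Lelièvre, Le Peutrec and Nectoux determined the small temperature exit law of the overdamped Langevin dynamics from a domain containing several wells. Their proof uses the semiclassical analysis of Witten Laplacians on functions and 1-forms. We prove their main theorem in full by applying Green's formula to one explicit test function, using only textbook results. The proof also improves their remainder $O(h^{1/4})$ to the optimal $O(h^{1/2})$, which they had conjectured.

## 1. Introduction

### 1.1 Setting

Let $\overline\Omega$ be a smooth compact connected Riemannian manifold of dimension $d\ge1$, with interior $\Omega$, nonempty boundary $\partial\Omega$, outward unit normal $n$ and surface measure $\sigma$. Topological notions refer to $\overline\Omega$ unless stated otherwise. For $f\in C^\infty(\overline\Omega)$ and $h>0$, let $X$ be the diffusion with generator
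$$L=\tfrac h2\Delta-\nabla f\cdot\nabla .$$
In a Euclidean domain, $dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t$. Let $\tau$ be the exit time from $\Omega$, and put $d\mu=e^{-2f/h}dx$. The quasi-stationary distribution is
$$d\nu_h=\frac{u\,d\mu}{\int u\,d\mu},$$
where $u>0$ is the principal Dirichlet eigenfunction of $-L$ (see [13]).

For a local minimum $m\in\Omega$ of $f$, let $H(m)$ be the infimum of $\max_\gamma f$ over all paths $\gamma$ from $m$ to $\partial\Omega$. The *well* $\mathsf C(m)$ is the component of $\{f<H(m)\}$ containing $m$. It is open and path connected, so it misses $\partial\Omega$, and $f=H(m)$ on its boundary. Its *depth* is $H(m)-\min_{\mathsf C(m)}f$. The hypotheses of [1] are as follows.

- **(A0)** $f$ is a Morse function with a local minimum in $\Omega$ and no critical point on $\partial\Omega$. The restriction $f|_{\partial\Omega}$ is Morse on $\{\partial_nf>0\}$.
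- **(A1)** Exactly one well, denoted $\mathsf C$, has maximal depth $D$.
- **(A2)** The set $Z_0:=\partial\mathsf C\cap\partial\Omega$ is nonempty.
- **(A3)** $Z_0\subset\operatorname{argmin}_{\partial\Omega}f$.

Here (A0) has the slightly weaker form of [1, §1.4.1] and [3].

We normalize $\min_{\partial\Omega}f=0$. Then $\mathsf C$ is a component of $\{f<0\}$ and $\min_{\mathsf C}f=-D$. Put
$$Z=\{z\in\partial\Omega:\ f(z)=0,\ \partial_nf(z)>0\}.$$
This set is finite and contains $Z_0$ (Lemma 1). For $z\in Z_0$ put
$$\kappa_z=\frac{\partial_nf(z)}{\sqrt{\det\operatorname{Hess}f|_{\partial\Omega}(z)}},\qquad p_z=\frac{\kappa_z}{\sum_{z'\in Z_0}\kappa_{z'}} .$$
When $d=1$, the determinant is $1$ and $\sigma$ is the counting measure.

Let $S$ be the finite set of *separating saddle points* on $\partial\mathsf C\cap\Omega$. These are the critical points of index one at which the two local components of $\{f<0\}$ lie in different components of $\{f<0\}$. The last hypothesis, which is optional, is

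- **(A4)** $S=\emptyset$.

Finally, let $\varphi_t$ be the flow of $-\nabla f$. Let $\mathcal A$ be the set of points whose forward orbit stays in $\Omega$ and has its limit set in $\mathsf C$.

### 1.2 The theorem

**Theorem.** *Assume (A0)–(A3). Let $K\subset\mathcal A$ be compact. Let the law $\mu_0$ of $X_0$ be either $\nu_h$ or a probability measure supported in $K$, and write $\omega(F)=\mathbb E_{\mu_0}[F(X_\tau)]$. Let $(\Sigma_z)_{z\in Z}$ be disjoint open subsets of $\partial\Omega$ with $z\in\Sigma_z$, and let $F$ be bounded and measurable on $\partial\Omega$. There is $c>0$ such that the following hold as $h\to0$.*

1. *One has*
$$\omega(F)=\sum_{z\in Z}\omega(1_{\Sigma_z}F)+O(e^{-c/h}),\tag{1}$$
$$\sum_{z\in Z\setminus Z_0}\omega(1_{\Sigma_z}F)=O(\sqrt h).\tag{2}$$

2. *If $z\in Z_0$ and $F$ is smooth near $z$, then*
$$\omega(1_{\Sigma_z}F)=p_zF(z)+O(\sqrt h).\tag{3}$$

3. *Under (A4), the remainder in (2) is $O(e^{-c/h})$. The remainder in (3) is $O(h)$ and has a full asymptotic expansion in powers of $h$.*

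*All estimates are uniform in $\mu_0$.*

### 1.3 Previous results and what is new

Suppose that $\partial_nf>0$ on all of $\partial\Omega$ and that $f$ has a single critical point. In this case the limit law was derived formally by Matkowsky and Schuss [16]. Rigorous results are due to Freidlin and Wentzell [9], Kamin [12], Day [6] and Perthame [18].

The theorem above, with $h^{1/4}$ in place of $\sqrt h$, is Theorem 1 of Di Gesù, Lelièvre, Le Peutrec and Nectoux [1], published in [2, 3]. To my knowledge theirs is the only earlier proof. It uses:

- the count of small eigenvalues of Witten Laplacians from [10];
- a hierarchical labelling of all minima and saddle points;
- quasimodes for functions and 1-forms, with Agmon estimates;
- a singular value analysis of the interaction matrix;
- sharp asymptotics of the principal eigenvalue and of $\partial_nu$.

The present paper makes two contributions.

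**A short proof.** None of those ingredients is used, and no result of [1, 2, 3, 10] is invoked. The only estimate needed on the spectrum is an upper bound from one Rayleigh quotient.

**The optimal remainder.** The order $\sqrt h$ in (2) and (3) is conjectured in [1, §1.4.5]. It was known in special cases [17, Proposition C.40]. Related estimates for two wells of equal depth, a case excluded by (A1), are in [14]. We obtain the order $\sqrt h$ in general, from an approximation of the exit law in total variation (Proposition 7).

### 1.4 The idea and its sources

For smooth $F$, the function $v(x)=\mathbb E_x[F(X_\tau)]$ solves $Lv=0$. If $\phi$ is smooth and vanishes on $\partial\Omega$, Green's formula gives
$$\frac h2\int_{\partial\Omega}\big(F-\omega(F)\big)\,\partial_n\phi\;e^{-2f/h}d\sigma=\int_\Omega\big(v-\omega(F)\big)\,L\phi\;d\mu .\tag{4}$$
The factor $v-\omega(F)$ is bounded, and we show that it is exponentially small on compact subsets of $\mathsf C$. It then suffices to write down one $\phi$ for which $L\phi$ is bounded in $L^1(\mu)$, and small in $L^1(\mu)$ outside such a subset. We never have to show that $\phi$ is close to an exact solution or to an eigenfunction.

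Several ingredients are borrowed. Matkowsky and Schuss [16] used Green's formula to identify the constant value of $v$. Exponential leveling by an energy estimate goes back to Devinatz and Friedman [7] and is also used in [1]. Poincaré inequalities along paths of low elevation come from Holley, Kusuoka and Stroock [11]. Our boundary layer is the scalar WKB function behind the 1-form of Helffer and Nier [10, §4.2]. Scalar test functions that cross saddle points on the scale $\sqrt h$ appear in [5, 15], among other works.

## 2. Preliminaries

Throughout, $h$ is small. The constants $c>0$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on fixed sets and parameters, but never on $h$ or $\mu_0$. We write
$$E=\{f\le0\},\qquad \mathcal E(g)=\int_\Omega|\nabla g|^2d\mu .$$

### 2.1 Standard facts

See [8] for the elliptic theory and [4] for the stochastic calculus.

**Dirichlet problem.** The operator $L=\frac h2e^{2f/h}\operatorname{div}(e^{-2f/h}\nabla\,\cdot\,)$ is symmetric with respect to $\mu$. For smooth $F$, the function $v(x)=\mathbb E_x[F(X_\tau)]$ is smooth on $\overline\Omega$ and solves $Lv=0$. It minimizes $\mathcal E$ among functions with boundary values $F$. The eigenfunction $u$ minimizes $\mathcal E(g)/\int g^2d\mu$ among functions vanishing on $\partial\Omega$.

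**Poincaré inequalities.** If $B$ is a coordinate ball or half-ball and $B'\subset B$ is open and nonempty, then
$$\int_Bg^2dx\lesssim\int_B|\nabla g|^2dx+\Big(\int_{B'}g\,dx\Big)^2.\tag{5}$$
If $W$ is open, connected and meets $\partial\Omega$, and $B\subset W$ is compact, then
$$\int_Bg^2dx\lesssim\int_W|\nabla g|^2dx\qquad\text{whenever } g=0\text{ on }W\cap\partial\Omega.\tag{6}$$
Indeed, (6) is the usual Poincaré inequality when $B$ is a half-ball at the boundary. Inequality (5) propagates it along finite chains of overlapping balls and half-balls in $W$.

**Interior estimate.** If $Lv=0$, then, uniformly for $x$ in a compact subset of $\Omega$,
$$|\nabla v(x)|^2\lesssim h^{-d}\int_{B(x,h)}|\nabla v|^2dx.\tag{7}$$
Indeed, rescaling $B(x,h)$ to unit size turns $hL$ into a uniformly elliptic operator whose coefficients are bounded in every $C^k$. Apply interior regularity to $v$ minus its mean, and then the Poincaré inequality.

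**Martingale inequality.** A continuous martingale with $M_0=0$ and $\langle M\rangle_T\le a$ satisfies $\mathbb P(M_T\le-r)\le e^{-r^2/(2a)}$ for $r>0$.

**Characteristics** [8, §3.2]. Let $\mathcal H(x,\xi)$ be smooth, and let $\xi_0$ be a smooth normal field along a hypersurface. Suppose that $\mathcal H(x,\xi_0)=0$ and that $\partial_\xi\mathcal H(x,\xi_0)$ is transverse to the hypersurface. Then $\mathcal H(x,\nabla\ell)=0$ has a smooth local solution with $\ell=0$ and $\nabla\ell=\xi_0$ on the hypersurface.

**Laplace's method.** If $G$ is smooth and supported sufficiently near $z\in Z$, then $(\pi h)^{-(d-1)/2}\int_{\partial\Omega}Ge^{-2f/h}d\sigma$ has a full expansion in powers of $h$. Its leading term is $G(z)\,(\det\operatorname{Hess}f|_{\partial\Omega}(z))^{-1/2}$.

### 2.2 The sublevel set $E$

**Lemma 1.**

*(a) The set $Z^-=(E\cap\partial\Omega)\setminus Z$ is open and closed in $E$, and it misses $\overline{\mathsf C}$. The set $Z$ is finite and contains $Z_0$.*

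*(b) Each $x\in\overline{\mathsf C}\setminus S$ has a neighborhood $V$ such that $V\cap\{f<0\}\subset\mathsf C$ and $V\cap E\subset\overline{\mathsf C}$.*

*(c) Near each point of $S$ there are coordinates $y=(y_1,y')$ in which $f=|y'|^2-y_1^2$ and $\overline{\mathsf C}=\{y_1\ge|y'|\}$.*

*Proof.* (a) On $E\cap\partial\Omega=\operatorname{argmin}_{\partial\Omega}f$, the gradient of $f$ is normal and nonzero. Hence $Z$ and $Z^-$ are compact, $\partial_nf<0$ on $Z^-$, and $Z$ is finite by (A0). Near $Z^-$, the function $f$ increases along inward normals, so it is positive at interior points. This proves (a).

(b) and (c). For $x\in\mathsf C$, take $V=\mathsf C$. For $x\in\partial\mathsf C$, choose $V$ as follows.

- If $x\in\Omega$ is not critical, take a ball in a chart having $f$ as a coordinate.
- If $x$ is critical, take a ball in a Morse chart. The index is at least one, because $x\in\partial\mathsf C$.
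- If $x\in Z_0$, take a cylinder $\{|y|<r,\ 0\le t<t_0\}$, where $t$ is the distance to $\partial\Omega$, such that $\partial_tf<0$ and $f(y,0)\ge0>f(y,t_0/2)$. In this cylinder, $\{f<0\}=\{t>\gamma(y)\}$ and $E=\{t\ge\gamma(y)\}$ for a continuous function $\gamma$.

In every case $V\cap\{f<0\}$ meets $\mathsf C$ and is dense in $V\cap E$. It is connected, except at a critical point of index one, where it consists of the two cones $\{\pm y_1>|y'|\}$. Both cones lie in $\mathsf C$ if $x\notin S$, and exactly one does if $x\in S$. ∎

## 3. The exit law forgets the initial condition

For $0<\varepsilon\le D/2$, fix $\zeta_\varepsilon\in C_c^\infty(\mathsf C;[0,1])$ equal to $1$ on the compact set $\mathsf C\cap\{f\le-\varepsilon\}$. Its derivatives are supported in $\{f\ge-\varepsilon\}$.

The next lemma is the only place where the maximality of the depth of $\mathsf C$ is used.

**Lemma 2.** *There is a compact set $Q\subset\mathsf C$ with $\nu_h(\Omega\setminus Q)\lesssim e^{-c/h}$.*

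*Proof.* For $x\in\overline\Omega$, let $U_x$ be the component of $\{f<f(x)+D\}$ containing $x$. We claim that
$$U_x\cap\partial\Omega=\emptyset\quad\Longrightarrow\quad f(x)=-D\ \text{ and }\ x\in\mathsf C.\tag{8}$$
Suppose that $U_x$ misses $\partial\Omega$. Since $f=f(x)+D$ on $\partial U_x$, the minimum of $f$ over $\overline{U_x}$ is attained at a local minimum $m\in U_x$. Every path from $m$ to $\partial\Omega$ meets $\partial U_x$, so
$$H(m)\ge f(x)+D\ge f(m)+D.$$
Thus $\mathsf C(m)$ has depth at least $D$, and $\mathsf C(m)=\mathsf C$ by (A1). Hence $H(m)=0$ and $f(m)\ge-D$, so both inequalities are equalities. This gives $f(x)=-D$ and $U_x=\mathsf C$, which proves (8).

If $f(x)\le-D$, then $U_x\subset\{f<0\}$ misses $\partial\Omega$. So (8) shows that $\min f=-D$ and that this minimum is attained only in $\mathsf C$. Fix $\delta\in(0,D/3)$ such that
$$Q:=\{f\le-D+3\delta\}\subset\mathsf C.$$

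Normalize $\int u^2d\mu=1$ and put $I=\int u\,d\mu$. The Rayleigh quotient of $\zeta_\varepsilon$ gives, for each $\varepsilon\le D/2$,
$$\mathcal E(u)\lesssim\frac{e^{2\varepsilon/h}}{e^{2(D-\varepsilon)/h}}=e^{(4\varepsilon-2D)/h}.\tag{9}$$
We now bound $\int_Bu^2d\mu$ on a neighborhood $B$ of each point $x\in\overline\Omega$.

*Case 1: $U_x$ meets $\partial\Omega$.* Join $x$ to $\partial\Omega$ by a path in $U_x$. For small $\varepsilon$, this path lies in a component $W$ of $\{f<f(x)+D-4\varepsilon\}$. Let $B\subset W$ be a compact neighborhood of $x$ on which $f\ge f(x)-\varepsilon$. By (6) and (9),
$$\int_Bu^2d\mu\lesssim e^{-2(f(x)-\varepsilon)/h}\int_W|\nabla u|^2dx\le e^{(2D-6\varepsilon)/h}\mathcal E(u)\lesssim e^{-2\varepsilon/h}.$$

*Case 2: $f(x)=-D$.* Let $B$ be a ball around $x$ on which $-D\le f\le-D+\delta$. By (5) with $B'=B$, and by (9),
$$\int_Bu^2d\mu\lesssim e^{2\delta/h}\mathcal E(u)+e^{(4\delta-2D)/h}I^2=o(1)+e^{(4\delta-2D)/h}I^2.$$

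By (8), these cases cover every point. Summing over a finite subcover gives $1\lesssim o(1)+e^{(4\delta-2D)/h}I^2$, that is, $I\gtrsim e^{(D-2\delta)/h}$. By the Cauchy–Schwarz inequality,
$$\nu_h(\Omega\setminus Q)\le\frac{\mu(\Omega\setminus Q)^{1/2}}{I}\lesssim\frac{e^{(D-3\delta)/h}}{e^{(D-2\delta)/h}}=e^{-\delta/h}.\qquad∎$$

**Lemma 3 (leveling).** *Let $Q\subset\mathsf C$ be compact. Uniformly over smooth $F$ with $|F|\le1$, the function $v(x)=\mathbb E_x[F(X_\tau)]$ satisfies*
$$\sup_Q|v-\omega(F)|\lesssim e^{-c/h}.$$

*Proof.* **Step 1: oscillation inside $\mathsf C$.** We have $|v|\le1$ and $L(v^2)=h|\nabla v|^2$. Hence
$$h\int\zeta_\varepsilon|\nabla v|^2d\mu=\int v^2L\zeta_\varepsilon\,d\mu\lesssim e^{2\varepsilon/h},$$
and therefore
$$\int_{\mathsf C\cap\{f<-2\varepsilon\}}|\nabla v|^2dx\lesssim h^{-1}e^{-2\varepsilon/h}.$$
Since $\varepsilon$ can be taken arbitrarily small, (7) shows that $\nabla v$ is exponentially small on each compact subset of $\mathsf C$. Any such subset lies in a connected finite union of closed balls contained in $\mathsf C$. So the oscillation of $v$ on each compact subset of $\mathsf C$ is $O(e^{-c/h})$.

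Since $\omega(F)=\int v\,d\mu_0$, this and Lemma 2 settle the case $\mu_0=\nu_h$.

**Step 2: starting points in $K$.** An orbit of $\varphi_t$ that enters $\mathsf C$ stays in a compact subset of $\mathsf C$. So $\mathcal A$ is the increasing union of the open sets $\varphi_t^{-1}(\mathsf C)$, $t\ge0$, where the flow is taken in $\Omega$. Choose $\psi\in C_c^\infty(\mathcal A)$ equal to $1$ on $K$. Then choose $T$ such that $Q':=\varphi_T(\operatorname{supp}\psi)\subset\mathsf C$.

Let $\psi_t=\psi\circ\varphi_t^{-1}$, extended by zero. It is smooth and compactly supported in $[0,T]\times\Omega$, and
$$(\partial_t+L)\psi_t=\tfrac h2\Delta\psi_t=O(h).$$
For $X_0=x\in K$, Itô's formula gives
$$\psi_{T\wedge\tau}(X_{T\wedge\tau})=1+O(h)+M_T,$$
where $M$ is a continuous martingale with $\langle M\rangle_T\lesssim h$. The left side vanishes unless $\tau>T$ and $X_T\in Q'$. If it vanishes, then $M_T\le-1/2$. The martingale inequality therefore gives
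$$\sup_{x\in K}\mathbb P_x(X_{T\wedge\tau}\notin Q')\le e^{-c/h}.$$
Since $v(x)=\mathbb E_x[v(X_{T\wedge\tau})]$, Step 1 applied to $Q\cup Q'$ completes the proof. ∎

## 4. Exponentially unlikely exits

**Lemma 4.** *Let $P\supset\overline{\mathsf C}$ be an open and closed subset of $E$, and let $\Gamma\subset\partial\Omega\setminus P$ be compact. Then $\omega(1_\Gamma)\lesssim e^{-c/h}$.*

*Proof.* Choose $G\in C^\infty(\overline\Omega;[0,1])$ equal to $0$ near $P$ and to $1$ near $\Gamma\cup(E\setminus P)$. The support of $\nabla G$ misses $E$, so $f\ge2\varepsilon$ on it for some $\varepsilon>0$. The function $v(x)=\mathbb E_x[G(X_\tau)]$ thus satisfies
$$\mathcal E(v)\le\mathcal E(G)\lesssim e^{-4\varepsilon/h}.$$

Let $W$ be a connected open neighborhood of a point of $Z_0$ on which $G=0$ and $f<\varepsilon$. Let $B\subset W\cap\mathsf C$ be a closed ball. Since $v=0$ on $W\cap\partial\Omega$, (6) gives
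$$\int_Bv^2dx\lesssim e^{2\varepsilon/h}\mathcal E(v)\lesssim e^{-2\varepsilon/h}.$$
So $\min_Bv$ is exponentially small. By Lemma 3, so is $\omega(G)$, and $\omega(1_\Gamma)\le\omega(G)$. ∎

## 5. The test function

We shall take $\phi=\chi-\rho w$. Here $\chi$ is a smoothed indicator function of $\mathsf C$, $w$ is a boundary layer, and $\rho$ is a cutoff near $Z_0$.

### 5.1 The boundary layer

For smooth $a$ and $\ell$, direct differentiation gives
$$e^{2\ell/h}L\big(ae^{-2\ell/h}\big)=\tfrac2h\,a\,\nabla\ell\cdot\nabla(f+\ell)-\mathcal Ta+\tfrac h2\Delta a,\tag{10}$$
where
$$\mathcal Ta=\nabla(f+2\ell)\cdot\nabla a+(\Delta\ell)\,a.$$

By Lemma 1, the set $Z_0$ has an open neighborhood $V$ such that
$$V\cap\{f<0\}\subset\mathsf C,\qquad f>0\ \text{ on }(V\cap\partial\Omega)\setminus Z_0,\qquad\partial_nf>0\ \text{ on }V\cap\partial\Omega.\tag{11}$$
We shrink $V$ finitely many times below.

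**The phase.** Extend $f$ and the metric smoothly across the boundary near $Z_0$. Apply the method of characteristics with $\mathcal H=|\xi|^2+\xi\cdot\nabla f$ and $\xi_0=-(\partial_nf)n$. This is allowed because $\mathcal H(x,\xi_0)=0$ and $n\cdot\partial_\xi\mathcal H(x,\xi_0)=-\partial_nf\neq0$. We obtain $\ell\in C^\infty(V)$ with
$$\nabla\ell\cdot\nabla(f+\ell)=0\ \text{ in }V,\qquad\ell=0\ \text{ and }\ \partial_n\ell=-\partial_nf\ \text{ on }V\cap\partial\Omega.$$
The equation says that $f+\ell$ is constant along the integral curves of $\nabla\ell$. These curves cross $\partial\Omega$ transversally, and there $f+\ell=f\ge0$. Also $\partial_n\ell<0$. After shrinking $V$, we therefore have
$$f+\ell\ge0\ \text{ in }V,\qquad\ell>0\ \text{ in }V\cap\Omega.\tag{12}$$

**The amplitude.** The field $\nabla(f+2\ell)$ has normal component $-\partial_nf\neq0$. Shrink $V$ to a union of flow boxes for this field, one at each point of $Z_0$. Solving linear ordinary differential equations along its integral curves gives $a_0,a_1,\ldots\in C^\infty(V)$ with
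$$\mathcal Ta_0=0,\quad a_0|_{\partial\Omega}=1,\qquad\qquad\mathcal Ta_k=\tfrac12\Delta a_{k-1},\quad a_k|_{\partial\Omega}=0\quad(k\ge1).$$

Fix $N\ge0$ and put
$$w=(a_0+ha_1+\dots+h^Na_N)\,e^{-2\ell/h}.$$
By (10),
$$Lw=\tfrac12h^{N+1}(\Delta a_N)\,e^{-2\ell/h}.\tag{13}$$
On $V\cap\partial\Omega$ we have $w=1$ and
$$\tfrac h2\partial_nw=b_N:=\partial_nf+\tfrac12\sum_{k=0}^Nh^{k+1}\partial_na_k.\tag{14}$$

**Lemma 5.** *Let $\rho\in C_c^\infty(V)$ be independent of $h$ and equal to $1$ near $Z_0$. There is a compact set $Q\subset\mathsf C$ such that*
$$\int_Q|L(\rho w)|\,d\mu\lesssim1,\qquad\int_{\Omega\setminus Q}|L(\rho w)|\,d\mu\lesssim h^{N+1}.$$

*Proof.* Let $R=\operatorname{supp}\nabla\rho$. We have $L(\rho w)=\rho Lw+wL\rho+h\nabla\rho\cdot\nabla w$. On $\operatorname{supp}\rho$ we have $|w|+h|\nabla w|\lesssim e^{-2\ell/h}$. Hence (12) and (13) give
$$|L(\rho w)|\,e^{-2f/h}\lesssim h^{N+1}+1_R\,e^{-2(f+\ell)/h}\lesssim1.$$

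Consider the compact set $R_0=R\cap\{f+\ell=0\}$. It misses $\partial\Omega$, by (11) and because $R\cap Z_0=\emptyset$. So $f=-\ell<0$ on $R_0$, and $R_0\subset\mathsf C$ by (11). Let $Q\subset\mathsf C$ be a compact neighborhood of $R_0$. Then $f+\ell\ge c>0$ on $R\setminus Q$, and both bounds follow. ∎

### 5.2 The smoothed indicator function

**Lemma 6.** *There are $\rho\in C_c^\infty(V;[0,1])$, independent of $h$ and equal to $1$ near $Z_0$, and $\chi=\chi_h\in C^\infty(\overline\Omega)$, equal to $\rho$ near $\partial\Omega$, such that*
$$\int_\Omega|L\chi|\,d\mu\lesssim e^{-c/h}+|S|\,h^{d/2},$$
*where $|S|$ is the number of points of $S$.*

*Proof.* Take disjoint charts in $\Omega$ around the points of $S$, as in Lemma 1(c). Let $\eta$ be smooth, compactly supported in their union, and equal to $1$ on an open neighborhood $U$ of $S$. If $S=\emptyset$, take $\eta=0$ and $U=\emptyset$.

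By Lemma 1(b), the disjoint sets
$$\overline{\mathsf C}\setminus U\qquad\text{and}\qquad\big(E\setminus(\overline{\mathsf C}\cup U)\big)\cup(\partial\Omega\setminus V)$$
are compact. Choose $\chi_0\in C^\infty(\overline\Omega;[0,1])$ equal to $1$ near the first and to $0$ near the second. Fix a smooth function $\theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Set
$$\chi=(1-\eta)\chi_0+\eta\,\theta(y_1/\sqrt h).$$
Let $\rho=\beta\chi_0$, where $\beta\in C_c^\infty(V;[0,1])$ equals $1$ near $\partial\Omega\cap\operatorname{supp}\chi_0$. Then $\chi=\chi_0=\rho$ near $\partial\Omega$, and $\rho=1$ near $Z_0$.

*Outside $U$.* Let $x\in E\setminus U$. If $x$ lies in one of the charts, then $y_1(x)>0$ when $x\in\overline{\mathsf C}$, and $y_1(x)<0$ otherwise. So in all cases $\chi$ is constant on a fixed neighborhood of $x$ for small $h$. By compactness, $L\chi$ vanishes on $\{f\le\varepsilon\}\setminus U$ for some fixed $\varepsilon>0$. Since $|L\chi|\lesssim h^{-1/2}$ everywhere, the integral over $\Omega\setminus U$ is $O(e^{-c/h})$.

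*Inside $U$.* Here $\chi=\theta(y_1/\sqrt h)$, $f=|y'|^2-y_1^2$ and $|\nabla f|\lesssim|y|$. Thus
$$|L\chi|\,e^{-2f/h}\lesssim1_{\{|y_1|\le\sqrt h\}}\Big(1+\frac{|y'|}{\sqrt h}\Big)e^{-2|y'|^2/h}.$$
Rescaling $y$ by $\sqrt h$ shows that the integral of the right side is $O(h^{d/2})$. ∎

### 5.3 The exit law in total variation

With $\rho$ from Lemma 6 and $b_N$ from (14), define
$$J_N(F)=\int_{\partial\Omega}F\,\rho\,b_N\,e^{-2f/h}d\sigma.$$
By (11), the zeros of $f$ on $\partial\Omega\cap\operatorname{supp}\rho$ are exactly the points of $Z_0$. So the part of the integral outside any fixed neighborhood of $Z_0$ is exponentially small. In particular, Laplace's method gives
$$J_N(1)=(\pi h)^{(d-1)/2}\Big(\sum_{z\in Z_0}\kappa_z+O(h)\Big).\tag{15}$$

**Proposition 7.** *For every $N\ge0$, uniformly over measurable $F$ with $|F|\le1$,*
$$\Big|\,\omega(F)-\frac{J_N(F)}{J_N(1)}\Big|\lesssim h^{N+1-(d-1)/2}+|S|\sqrt h.$$

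*Proof.* The total variation norm of a signed measure on $\partial\Omega$ can be computed on smooth functions, so we may assume that $F$ is smooth.

Let $\phi=\chi-\rho w$. Near $\partial\Omega$ we have $\phi=\rho(1-w)$. By (14), $\phi=0$ and $\frac h2\partial_n\phi=-\rho b_N$ on $\partial\Omega$. So Green's formula (4) reads
$$\omega(F)J_N(1)-J_N(F)=\int_\Omega\big(v-\omega(F)\big)\big(L\chi-L(\rho w)\big)\,d\mu.$$
We have $|v-\omega(F)|\le2$ everywhere. On the set $Q$ of Lemma 5, Lemma 3 gives $|v-\omega(F)|\lesssim e^{-c/h}$. By Lemmas 5 and 6, the right side is therefore $O(h^{N+1}+|S|h^{d/2})$. Divide by (15). ∎

## 6. Proof of the theorem

**Proof of (1).** By Lemma 1(a), the set $P=E\setminus Z^-$ is open and closed in $E$, contains $\overline{\mathsf C}$, and meets $\partial\Omega$ exactly in $Z$. Apply Lemma 4 with $\Gamma=\partial\Omega\setminus\bigcup_{z\in Z}\Sigma_z$.

**Proof of (2) and (3).** If $z\in Z\setminus Z_0$, then $\Sigma_z$ misses the neighborhood $\bigcup_{z'\in Z_0}\Sigma_{z'}$ of $Z_0$ in $\partial\Omega$. So $J_N(1_{\Sigma_z}F)/J_N(1)$ is exponentially small.

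If $z\in Z_0$ and $F$ is smooth near $z$, Laplace's method and (15) give
$$\frac{J_N(1_{\Sigma_z}F)}{J_N(1)}=p_zF(z)+O(h).\tag{16}$$
Since $b_N$ is a polynomial in $h$ with smooth coefficients, this quotient has a full expansion in powers of $h$.

Proposition 7 with $N=d$ now yields (2) and (3).

**Proof of item 3.** Assume $S=\emptyset$. By Lemma 1(b), $\overline{\mathsf C}$ is open and closed in $E$. Lemma 4, with $P=\overline{\mathsf C}$ and $\Gamma=\partial\Omega\setminus\bigcup_{z\in Z_0}\Sigma_z$, shows that the left side of (2) is $O(e^{-c/h})$.

Given $M\ge1$, apply Proposition 7 with $N=M+d$. It shows that $\omega(1_{\Sigma_z}F)$ differs from the quotient in (16) by $O(h^{M+1})$. So $\omega(1_{\Sigma_z}F)$ has an expansion to order $M$ with leading term $p_zF(z)$. The coefficients of such an expansion are unique, so they do not depend on $M$. This is the required full expansion.

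**Uniformity.** The law $\mu_0$ entered only through Lemma 3, whose constants do not depend on it. ∎

**Remark (the order $\sqrt h$ is optimal).** The following example is from [1, §1.4.5]. Let $\Omega=(z_1,z_2)$ consist of two wells separated by a nondegenerate maximum $s$, with $f(z_1)=f(s)=f(z_2)=0$ and the left well deeper. For $x\in\mathsf C=(z_1,s)$,
$$\mathbb P_x(X_\tau=z_2)=\frac{\int_{z_1}^xe^{2f/h}}{\int_{z_1}^{z_2}e^{2f/h}}\sim\frac{\sqrt{|f''(s)|}}{2\sqrt\pi\,|f'(z_1)|}\,\sqrt h .$$
So neither (2) nor (3) can be improved under (A0)–(A3) alone.

## References

1. G. Di Gesù, T. Lelièvre, D. Le Peutrec, B. Nectoux, *The exit from a metastable state: concentration of the exit point distribution on the low energy saddle points*, arXiv:1902.03270.
2. G. Di Gesù, T. Lelièvre, D. Le Peutrec, B. Nectoux, same title, *part 1*, J. Math. Pures Appl. 138 (2020), 242–306.
3. T. Lelièvre, D. Le Peutrec, B. Nectoux, same title, *part 2*, Stoch. Partial Differ. Equ. Anal. Comput. 10 (2022), 317–357; arXiv:2012.08311.
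4. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
5. A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability in reversible diffusion processes I*, J. Eur. Math. Soc. 6 (2004), 399–424.
6. M. V. Day, *Recent progress on the small parameter exit problem*, Stochastics 20 (1987), 121–150.
7. A. Devinatz, A. Friedman, *The asymptotic behavior of the solution of a singularly perturbed Dirichlet problem*, Indiana Univ. Math. J. 27 (1978), 527–537.
8. L. C. Evans, *Partial Differential Equations*, 2nd ed., Amer. Math. Soc., 2010.
9. M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, Springer, 1984.
10. B. Helffer, F. Nier, *Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach: the case with boundary*, Mém. Soc. Math. Fr. 105 (2006).
11. R. Holley, S. Kusuoka, D. Stroock, *Asymptotics of the spectral gap with applications to the theory of simulated annealing*, J. Funct. Anal. 83 (1989), 333–347.
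12. S. Kamin, *Elliptic perturbation of a first-order operator with a singular point of attracting type*, Indiana Univ. Math. J. 27 (1978), 935–952.
13. C. Le Bris, T. Lelièvre, M. Luskin, D. Perez, *A mathematical formalization of the parallel replica dynamics*, Monte Carlo Methods Appl. 18 (2012), 119–146.
14. D. Le Peutrec, B. Nectoux, *Repartition of the quasi-stationary distribution and first exit point density for a double-well potential*, arXiv:1902.06304.
15. D. Le Peutrec, B. Nectoux, *Small eigenvalues of the Witten Laplacian with Dirichlet boundary conditions: the case with critical points on the boundary*, arXiv:1907.07517.
16. B. J. Matkowsky, Z. Schuss, *The exit problem for randomly perturbed dynamical systems*, SIAM J. Appl. Math. 33 (1977), 365–382.
17. B. Nectoux, PhD thesis, Université Paris-Est, 2017 (as cited in [1]).
18. B. Perthame, *Perturbed dynamical systems with an attracting singularity and weak viscosity limits in Hamilton–Jacobi equations*, Trans. Amer. Math. Soc. 317 (1990), 723–748.
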